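# Collective down-conversion of photons via nonadiabatic molecular dynamics: a superradiant threshold for the molecular dynamical Casimir effect

Claude

*Autonomous unpublished manuscript*

## Abstract

A molecule that isomerizes inside an optical cavity can turn one electronic excitation into two photons. This mechanism has so far required strong coupling of a single molecule, and adding molecules was found not to help. We show analytically that it becomes collective when $M$ molecules are excited together. In a Landau–Zener model with individual coupling $g$, sweep rate $\beta$ and nonadiabatic transition probability $p$, the control parameter is $\lambda=2\pi Mg^2/(\beta\ln M)$. For large $M$, the yield exceeds one photon per excited molecule exactly when $p>1/2$ and $\lambda>(4p-1)/(2p-1)$, and it then equals $2p-(4p-1)/\lambda$. Nearly two photons per molecule can therefore be generated from the vacuum with a vanishing individual coupling. The result is independent of the interference phases and of the order in which the molecules reach resonance. We also prove that a single shared excitation gives a pair with probability at most $(gt)^2$, whatever the size of the ensemble.

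---

Molecules that exchange energy with an optical microcavity faster than it is dissipated form hybrid states called polaritons [1]. Reaching this regime with one molecule is technically demanding. Most experiments instead use $N$ molecules, whose collective coupling $g\sqrt N$ is large even though the individual coupling $g$ is small. A polaritonic effect is thus much more accessible if it is governed by the collective coupling.

Pérez-Sánchez and Yuen-Zhou proposed a molecular dynamical Casimir effect in which a photoisomerizing molecule emits two cavity photons [2]. The cavity frequency $\omega_c$ is about half the excitation energy, so the electronic gap passes twice through resonance and produces two light-induced avoided crossings (LIACs). Between them, a nonadiabatic transition returns the molecule to its upper surface. Their simulations of one excitation in two molecules showed no collective enhancement, and they suggested that molecules resonant at the Franck–Condon point might show one. Later down-conversion schemes use the permanent dipoles of a single, very strongly coupled molecule [3] or excited-state vibrational polaritons [4]. Large-$N$ theories of the first excitation manifold indicate that emission which leaves a molecule vibrationally excited depends on $g$ alone [5,6].

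Cavity-stimulated emission at one LIAC has been simulated for small ensembles [7]. A single linear sweep of many two-level systems through a cavity resonance has been treated semiclassically [8,9] and solved exactly [10–12]. The logarithmic onset of emission from an inverted state is known from that work. These results do not determine the down-conversion yield. The ensemble reaches the second LIAC in a superposition of exponentially many configurations, entangled with the field and containing molecules that can absorb, and transition probabilities alone do not fix the resulting interference. In this paper we control that interference with an operator inequality. We obtain the yield and its sharp threshold, and show that the mechanism works without single-molecule strong coupling.

We consider $M$ molecules excited by the same short pulse, each with adiabatic electronic states $|g\rangle$ and $|e\rangle$. Unexcited molecules are far from resonance and are counted as dielectric background. The nuclear motion is prescribed, and the cavity is lossless for now. While the ensemble passes either LIAC, the Hamiltonian in the rotating-wave approximation and in the frame rotating at $\omega_c$ is ($\hbar=1$)

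$$
\hat H(t)=\sum_{j=1}^M\Delta_j(t)\,\sigma_j^+\sigma_j^-+\sum_{j=1}^M g_j(t)\,(a^\dagger\sigma_j^-+a\,\sigma_j^+). \tag{1}
$$

Here $\sigma_j^-=|g\rangle\langle e|_j$, and $\Delta_j$ is the electronic gap minus $\omega_c$. With $\hat n=a^\dagger a$ and $\hat m=\sum_j\sigma_j^+\sigma_j^-$, each passage conserves $\hat K=\hat n+\hat m$.

A passage consists of an entrance wing, a core and an exit wing. In the core of passage $\nu=1,2$ we use the Landau–Zener form

$$
g_j=g,\qquad \Delta_j=\Delta(t)+w_j,\qquad \Delta(t)=\mp\beta_\nu(t-t_\nu),\qquad \theta_\nu\equiv 2\pi g^2/\beta_\nu. \tag{2}
$$

The offsets $w_j$ describe different arrival times or inhomogeneous broadening. In the wings, the reference detuning $\Delta(t)$ is continued without vanishing, and $\Delta_j$ and $g_j$ may have any continuous shape. We require only that $u_j=\Delta_j/\Delta-1$ and $v_j=\sqrt M g_j/\Delta$ satisfy

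$$
\max_j|z_j(t)|\le\delta,\qquad \int_{\rm wing}\max_j|\dot z_j|\,dt\le\delta,\qquad z=u,v. \tag{3}
$$

For simple wings, $\delta$ is of order $(g\sqrt M+\max_j|w_j|)/D$, where $D$ is the detuning at the edge of the core. We do not assume that the molecules cross resonance one at a time.

Between the passages, the molecules traverse their own avoided crossing. The transition dipole is strongly reduced there in the model of Ref. 2, and we set it to zero. Each molecule then undergoes a unitary $R_j$ with $|\langle e|R_j|g\rangle|^2=p$ and arbitrary phases.

The initial state is $|\Psi_0\rangle=|e\cdots e\rangle|0\rangle$. The yield $\eta=\langle\hat n\rangle/M$, evaluated after the second passage, is the number of cavity photons per absorbed pump photon. For one molecule and infinitely long sweeps, the pair probability is $p(1-e^{-\theta_1})(1-e^{-2\theta_2})$. It is appreciable only if $\theta_1,\theta_2\gtrsim1$.

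For many molecules, the mechanism is the following:

1. The pump excites $M$ molecules and leaves the cavity empty.
2. At the first LIAC, spontaneous emission by a few molecules stimulates the others, and a fraction $f$ emits.
3. The molecular avoided crossing leaves an average fraction $r=pf+(1-p)(1-f)$ on the upper surface, at the expense of nuclear kinetic energy.
4. The photons from step 2 raise the coupling of every molecule from $g$ to order $g\sqrt M$. At the second LIAC, upper-surface molecules therefore emit and lower-surface molecules absorb.
5. The cavity releases $f+r-(1-r)$ photons per molecule.

Our main result states when this picture is exact. Fix $0<p\le1$, and let $M\to\infty$ with

$$
\delta\to0,\qquad M\theta_2\to\infty,\qquad \frac{M\theta_1}{\ln M}\to\lambda\in(0,\infty].
$$

Put $\lambda_0=2/(1-\sqrt{1-p})$. Then, uniformly in the offsets, the wing shapes and the phases of the $R_j$,

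$$
\boxed{\;\eta\to 2p-\frac{4p-1}{\lambda}\quad\text{if }\lambda>\lambda_0,\qquad\quad \limsup\eta\le1\quad\text{if }\lambda\le\lambda_0.\;} \tag{4}
$$

Consequently, the limiting yield exceeds one if and only if

$$
p>\frac12\qquad\text{and}\qquad \lambda>\lambda_c=\frac{4p-1}{2p-1}. \tag{5}
$$

The proof is given in Sections S1–S6 of the Supporting Information.

For a fully diabatic molecular crossing ($p=1$), the yield is $2-3/\lambda$ and the threshold is

$$
\frac{2\pi Mg^2}{\beta_1}=3\ln M. \tag{6}
$$

Emission at the first LIAC already begins at $\lambda=1$. Photon multiplication needs three times as much, because every molecule that fails to emit there absorbs at the second LIAC. For $\lambda\gg1$ the yield approaches $2p$, which a single molecule attains only when both LIACs are perfectly adiabatic. In the ensemble, the same yield is reached while $\theta_1$ and $\theta_2$ tend to zero.

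The main difficulty is step 4. We show that, in any sector with $M<K\le2M$, the propagator $U$ of the second passage obeys

$$
\left\|U^\dagger\hat nU-(\hat n+2\hat m-M)\right\|\le\frac{2M\ln2}{\theta_2(K-M)}+32\,\delta M. \tag{7}
$$

This is a bound in operator norm, so it applies to every incoming state, however entangled. Once the cavity holds enough photons, the error per molecule is of order $1/(M\theta_2)+\delta$.

Exciting many molecules is essential. Consider $N$ molecules with arbitrary quantum vibronic Hamiltonians $h_j$, including all nonadiabatic couplings, and

$$
\hat H=\omega_c\hat n+\sum_jh_j+\sum_j(a^\dagger L_j+aL_j^\dagger),\qquad \|L_j\|\le g. \tag{8}
$$

The rotating-wave approximation means here that $L_j$ annihilates the ground state of $h_j$. Take any superposition of one photon and one excited molecule as the initial state; this includes the upper polariton. Then (Section S7)

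$$
P_{n\ge2}(t)\le(gt)^2. \tag{9}
$$

This turns the scaling found in Refs. 5 and 6 into a nonperturbative bound. At fixed Rabi splitting and isomerization time, the pair probability vanishes at least as fast as $1/N$. Resonance at the Franck–Condon point, as suggested in Ref. 2, therefore cannot make the single-excitation process collective in this model.

Two further calculations relax assumptions behind Eq. 4. The first concerns nuclear recoil. Molecules on different surfaces move at different speeds. Let those that did and did not emit change surface with probabilities $p_g$ and $p_e$, respectively. Suppose that the four resulting branches separate and pass the second LIAC one after another, in any order, each with its own $\theta_2$ satisfying $M\theta_2\to\infty$. Treating the branches as a classical mixture, we find (Section S8)

$$
\eta\to2p_g-\frac{2p_g+2p_e-1}{\lambda}\qquad\text{if }p_g(\lambda-1)>p_e. \tag{10}
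$$

For $p_g=p_e$ this is the yield of Eq. 4, which thus holds both when the branches overlap and when they are fully separated.

The second concerns leakage. For synchronous molecules and a cavity linewidth $\kappa\gg g\sqrt M$, the standard description is Dicke's master equation [13]. Each LIAC then produces an ordinary superradiant burst. If $M\theta_\nu/\ln M$ has a limit larger than one at both LIACs, the number of emitted photons per molecule is (Section S9)

$$
\eta\to1+p. \tag{11}
$$

Fast leakage thus helps, because photons escape before they can be reabsorbed.

The asymptotic formulas give the following orders of magnitude. For $p=1$ and $M=10^6$, Eq. 6 corresponds to $\theta_1\approx4\times10^{-5}$. The individual coupling is about 150 times smaller than that needed for $\theta_1=1$, and an isolated molecule with $\theta_2=\theta_1$ would emit a pair with probability $3\times10^{-9}$. The required collective coupling is $g\sqrt M\approx2.6\sqrt{\beta_1}$, or about 70 meV for a gap that changes by 1 eV per picosecond. Since $D\lesssim\omega_c$, a small $\delta$ requires $\beta_1\ln M\ll\omega_c^2$. The passage time therefore needs to grow only logarithmically with $M$.

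The dye studied in Ref. 2 isomerizes in about 30 fs and does not meet this last condition, so we make no prediction for it. Equation 4 concerns a single mode, equal couplings in the core and prescribed nuclear motion. It does not cover counterrotating terms, electronic dephasing or losses comparable to $g\sqrt M$.

In summary, the molecular dynamical Casimir effect has a collective regime, reached by exciting many molecules at once. Above the threshold of Eq. 5, photons emitted at the first LIAC drive emission at the second, and the yield approaches its single-molecule strong-coupling value with a vanishing coupling per molecule. Slowly rearranging molecules with a nearly diabatic crossing are the natural candidates for observing it.

---

# Supporting Information

## S1. Exact solution of the ideal passage

The *ideal passage* is the core Hamiltonian of Eq. 2 continued from time $-T$ to $T$. Its wings also satisfy Eq. 3, because $|u_j|$ and $|v_j|$ decrease monotonically from their values at the edge of the core. Denote its propagator by $S$.

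We use the following result, found in Refs. 10 and 11 and proved in Ref. 12. For distinct offsets and $T\to\infty$, the probabilities $|S_{s's}|^2$ between product states $s$ and $s'$ are exactly those of this sequential process:

> Each molecule is visited once, in the order in which the $\Delta_j$ vanish. If the cavity currently holds $n$ photons, a molecule in $|e\rangle$ keeps its state with probability $e^{-\theta(n+1)}$, and a molecule in $|g\rangle$ keeps it with probability $e^{-\theta n}$. Otherwise the molecule flips and emits or absorbs one photon.

Here $\theta$ is the exponent $\theta_\nu$ of the passage. The rule holds for either sweep direction, as follows from complex conjugation and $a\to-a$.

Only the moduli $|S_{s's}|$ enter below, and $T\to\infty$ is taken at fixed $M$. Our final bounds do not depend on the spacing of the offsets. They extend to coincident offsets because the actual propagators, which cover finite times, are continuous in the $w_j$.

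## S2. Dynamics in the wings

In a wing, $\hat H=\Delta(t)(\hat m+W)$ with

$$
W=\sum_ju_j\sigma_j^+\sigma_j^-+M^{-1/2}\sum_jv_j(a^\dagger\sigma_j^-+a\sigma_j^+).
$$

Since $\hat m+W$ commutes with $\hat H$ at each time,

$$
\frac{d}{dt}\langle\hat m+W\rangle=\langle\dot W\rangle. \tag{S1}
$$

In a sector with $K\le2M$, we have $\|a^\dagger\sigma_j^-+a\sigma_j^+\|\le\sqrt{2M}$. By Eq. 3, both $\|W\|$ and $\int\|\dot W\|dt$ are at most $(1+\sqrt2)\delta M$. Hence $\langle\hat m\rangle$ changes by at most $3(1+\sqrt2)\delta M$ in any state. As $K$ is conserved, every wing propagator $V$, actual or ideal, satisfies

$$
\|V^\dagger\hat nV-\hat n\|\le8\delta M. \tag{S2}
$$

A stronger estimate is needed for the initial state $\Psi_0$. In its sector, $K=M$ and $\hat n=\sum_j\sigma_j^-\sigma_j^+$. Subtract the number $\sum_ju_j$ from $W$, so that its first term becomes $-\sum_ju_j\sigma_j^-\sigma_j^+$. Equation S1 is unchanged.

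Let $B=\sum_jc_j\sigma_j^+$ with real $c_j$, and write $\bar n=\langle\hat n\rangle$. The Cauchy–Schwarz inequality gives $\|B\psi\|^2\le|c|^2\bar n$. Since $[B,B^\dagger]\le|c|^2$, it follows that $\|B^\dagger\psi\|^2\le|c|^2(\bar n+1)$. Taking $c_j=v_j/\sqrt M$,

$$
|\langle W\rangle|\le\bar n\max_j|u_j|+2\sqrt{\bar n(\bar n+1)}\,\max_j|v_j|.
$$

The same bound holds for $\dot W$, with $\dot u_j$ and $\dot v_j$.

Initially $\bar n=\langle W\rangle=0$. If $n_*$ is the maximum of $\bar n$ over the entrance wing, integration of Eq. S1 gives

$$
n_*\le2\delta\left[n_*+2\sqrt{n_*(n_*+1)}\right].
$$

For $\delta\le1/20$ this implies $n_*/(n_*+1)\le20\delta^2$, and thus $n_*\le22\delta^2$. The only state of the sector without photons is $\Psi_0$, so $|\langle\Psi_0|V\Psi_0\rangle|^2\ge1-n_*$. Therefore

$$
\min_\varphi\|V\Psi_0-e^{i\varphi}\Psi_0\|\le\sqrt{2n_*}\le7\delta. \tag{S3}
$$

## S3. Emission at the first LIAC

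Let $f=\max(0,1-1/\lambda)$, and let $\psi_1$ be the state after the actual first passage. We show that

$$
\|(\hat n/M-f)\psi_1\|\to0. \tag{S4}
$$

For the ideal passage, this is the known asymptotic behavior [8,9,11]. We include a short proof.

Apply the sequential process to an unlimited supply of excited molecules. Let $Y_k$ be the number that fail to emit while the cavity holds $k-1$ photons. The $Y_k$ are independent geometric variables, with

$$
\mathbb E\,Y_k=\frac1{e^{\theta_1k}-1},\qquad \operatorname{Var}Y_k=\frac1{4\sinh^2(\theta_1k/2)}\le\frac1{(\theta_1k)^2}.
$$

The first $M$ molecules emit at least $\ell$ photons if and only if $\ell+Z_\ell\le M$, where $Z_\ell=Y_1+\dots+Y_\ell$.

Take $\ell=\lceil cM\rceil$ with fixed $0<c\le1$. Then $\operatorname{Var}Z_\ell\le\pi^2/(6\theta_1^2)=o(M^2)$. For the mean, use

$$
\frac1y-\frac12\le\frac1{e^y-1}\le\frac1y .
$$

The upper bound gives $\mathbb E Z_\ell\le(1+\ln M)/\theta_1$. For finite $\lambda$ we have $1/\theta_1=o(M)$, and keeping only the terms $k\le1/\theta_1$ gives $\mathbb E Z_\ell\ge[\ln(1/\theta_1)-O(1)]/\theta_1$. Also $\ln(1/\theta_1)/\ln M\to1$ in that case. Thus $\mathbb E Z_\ell/M\to1/\lambda$ for every $\lambda\in(0,\infty]$.

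By Chebyshev's inequality, $P(n\ge cM)$ tends to one for $c<1-1/\lambda$ and to zero for $c>1-1/\lambda$. Since $0\le n/M\le1$, it converges to $f$ in mean square.

By Eq. S3, the actual and ideal states differ by at most $14\delta$, up to a phase, on entering their common core. By Eq. S2, each of the two exit wings changes the norm in Eq. S4 by at most $8\delta$. The actual and ideal values of this norm therefore differ by at most $30\delta$, which proves Eq. S4.

## S4. Populations after the molecular avoided crossing

Let $\psi_2=(\bigotimes_jR_j)\psi_1$, and define

$$
r=pf+(1-p)(1-f),\qquad r_\pm=\left(\sqrt{pf}\pm\sqrt{(1-p)(1-f)}\right)^2 .
$$

Note that $r=(r_++r_-)/2$. We show that in $\psi_2$, for every $\epsilon>0$,

$$
\langle\hat m\rangle/M\to r,\qquad P\left(r_--\epsilon\le m/M\le r_++\epsilon\right)\to1. \tag{S5}
$$

The $R_j$ commute with $\hat n$, so we may condition on the photon number $k$. The molecular state before the crossing then has exactly $k$ molecules in $|g\rangle$. By Eq. S4, $k/M\to f$ in probability.

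The projector $Q_j=R_j^\dagger\sigma_j^+\sigma_j^-R_j$ has diagonal elements $p$ on $|g\rangle$ and $1-p$ on $|e\rangle$. Its off-diagonal part changes the number of molecules in $|g\rangle$ and has zero expectation. The conditional mean of $\hat m$ is thus $pk+(1-p)(M-k)$, which gives the first limit.

For any $\zeta>0$, the inequality $|x+y|^2\le(1+\zeta)|x|^2+(1+1/\zeta)|y|^2$ gives

$$
Q_j\le(1+\zeta)\,p\,|g\rangle\langle g|+(1+1/\zeta)(1-p)\,|e\rangle\langle e|.
$$

Tensor products preserve inequalities between positive operators. For $\xi>0$, the conditional expectation therefore satisfies

$$
\left\langle(1+\xi)^{\hat m}\right\rangle=\Big\langle\bigotimes_j(1+\xi Q_j)\Big\rangle\le e^{\xi M c_\zeta(k/M)},
$$

where $c_\zeta(x)=(1+\zeta)px+(1+1/\zeta)(1-p)(1-x)$.

Since $\inf_\zeta c_\zeta(f)=r_+$, we can choose $\zeta$ so that $c_\zeta(x)\le r_++\epsilon/2$ for $x$ near $f$. Markov's inequality then bounds the conditional probability of $m/M>r_++\epsilon$ by

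$$
\exp\left\{M\left[\xi(r_++\epsilon/2)-(r_++\epsilon)\ln(1+\xi)\right]\right\}.
$$

This tends to zero for small fixed $\xi$. The same argument applied to $1-Q_j$, which interchanges $p$ and $1-p$, bounds $1-m/M$ by $1-r_-+\epsilon$. This completes Eq. S5.

## S5. Second LIAC for an arbitrary incoming state

Fix a sector $K\le2M$, whose dimension is at most $2^M$.

We first convert bounds on matrix elements into operator bounds. Let $X$ and $Y$ be real diagonal matrices and $h>0$. Suppose every entry of $e^{hX}Se^{-hY}$ has modulus at most $C$. Its norm is then at most $2^MC$, so

$$
S^\dagger e^{2hX}S\le4^MC^2e^{2hY}.
$$

The logarithm is operator monotone [14] and $S$ is unitary. Hence

$$
S^\dagger XS\le Y+\frac{M\ln2+\ln C}{h}. \tag{S6}
$$

No information on the phases of $S$ is used.

Let $A=\hat n+2\hat m-M$. In a transition $s\to s'$, let $d_g$ and $d_e$ be the numbers of molecules that remain in $|g\rangle$ and in $|e\rangle$. Counting the exchanged photons gives

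$$
n(s')-A(s)=d_g-d_e. \tag{S7}
$$

**Sectors with $K>M$.** The photon number never falls below $K-M$ in the sequential process. Each molecule that keeps its state therefore contributes a probability of at most $e^{-\theta_2(K-M)}$. With $h=\theta_2(K-M)/2$,

$$
|S_{s's}|\le e^{-h(d_g+d_e)}\le e^{-h|n(s')-A(s)|}.
$$

Equation S6 applies with $C=1$, both to $(X,Y)=(\hat n,A)$ and to $(-\hat n,-A)$. It gives

$$
\|S^\dagger\hat nS-A\|\le\frac{2M\ln2}{\theta_2(K-M)}. \tag{S8}
$$

**All sectors.** Write $x_+=\max(x,0)$ and $A'=\hat m+(K-M)_+$. Since $A=\hat m+K-M$, we have $A'\ge A$. Consider a transition with $y=n(s')-A'(s)>0$.

At most $m(s)$ photons are emitted during the passage, so the photon number is always at least $n(s')-m(s)\ge y$. By Eq. S7, at least $y$ molecules remain in $|g\rangle$. Hence $|S_{s's}|\le e^{-\theta_2y^2/2}$.

For any $h>0$, the entries of $e^{h\hat n}Se^{-hA'}$ are thus bounded by $C=e^{h^2/(2\theta_2)}$; those with $y\le0$ are bounded by one. Equation S6 with $h=\sqrt{2\theta_2M\ln2}$ yields

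$$
S^\dagger\hat nS\le A'+\sqrt{2M\ln2/\theta_2}. \tag{S9}
$$

**Actual passage.** Within a sector, both $A$ and $A'$ equal a constant minus $\hat n$. By Eq. S2, removing the two ideal wings and inserting the two actual wings adds an error of at most $4\times8\delta M$. Equation S8 then becomes Eq. 7, and Eq. S9 becomes

$$
U^\dagger\hat nU\le\hat m+(\hat K-M)_++\sqrt{2M\ln2/\theta_2}+32\delta M. \tag{S10}
$$

## S6. Photon yield and threshold

The state $\psi_2$ has $K\le2M$. The second passage conserves $K$, so different sectors contribute independently to $\eta$.

Write $f=\sin^2\alpha$ and $p=\sin^2\gamma$, with $\alpha\in[0,\pi/2]$ and $\gamma\in(0,\pi/2]$. Then $r_-=\cos^2(\alpha+\gamma)$ and

$$
f+r_--1=-\sin\gamma\,\sin(2\alpha+\gamma).
$$

This is positive exactly when $2\alpha+\gamma>\pi$. That condition reads $f>(1+\sqrt{1-p})/2$, or $\lambda>\lambda_0$.

**Case $\lambda>\lambda_0$.** By Eqs. S4 and S5, there is a $c>0$ such that $K\ge(1+c)M$ with probability tending to one. In those sectors, the error in Eq. 7 divided by $M$ is at most $2\ln2/(cM\theta_2)+32\delta$, which tends to zero. The other sectors contribute $o(1)$, since $\hat n/M$ and $A/M$ are bounded. Thus

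$$
\eta\to f+2r-1=2p-\frac{4p-1}{\lambda}.
$$

**Case $\lambda\le\lambda_0$.** Now $f+r_-\le1$. Equations S4 and S10 give

$$
\eta\le\langle F(\hat m/M)\rangle+o(1),\qquad F(x)=x+(f+x-1)_+ .
$$

The function $F$ is convex and lies below its chord on $[r_-,r_+]$. By Eq. S5, $m/M$ concentrates on this interval and its mean tends to the midpoint. Hence

$$
\limsup\eta\le r+\tfrac12(f+r_+-1)_+ .
$$

The right side equals either $r$ or $r_++\frac12(f+r_--1)$. Both are at most $r_+\le1$, which completes Eq. 4.

**Threshold.** For $p>1/2$, put $q=\sqrt{1-p}$. Then

$$
\lambda_c-\lambda_0=\frac{(1+q)(1-2q)^2}{(1-2q^2)(1-q)}\ge0.
$$

The explicit yield therefore applies for all $\lambda>\lambda_c$, and it exceeds one precisely there. For $p\le1/2$, the explicit yield is affine in $1/\lambda$, with values $2p$ at $1/\lambda=0$ and $1/2$ at $1/\lambda=1/2$. Since $\lambda_0\ge2$, it never exceeds one in its range of validity. This proves Eq. 5.

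## S7. Pair probability for a single excitation

Let $|0_j\rangle$ be the ground state of $h_j$. Let $\Pi$ project onto the span of two kinds of states:

- the state $|1;0\rangle$, with one photon and all molecules in their ground states;
- the states $|0;\chi_j\rangle$, with no photons and only molecule $j$ excited, in any vibronic state $\chi_j\perp|0_j\rangle$.

The uncoupled Hamiltonian preserves this space. Because $L_j|0_j\rangle=0$, the coupling maps $|1;0\rangle$ into it. The only remaining term is

$$
(1-\Pi)\hat H\sum_j|0;\chi_j\rangle=\sum_j\big|1;(1-|0_j\rangle\langle0_j|)L_j\chi_j\big\rangle .
$$

Terms with different $j$ are orthogonal on both sides, so $\|(1-\Pi)\hat H\Pi\|\le g$, independently of $N$.

Comparing the evolution with that generated by $\Pi\hat H\Pi$, Duhamel's formula gives $\|(1-\Pi)\psi(t)\|\le gt$. All states with two or more photons are orthogonal to the range of $\Pi$, and Eq. 9 follows.

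## S8. Separated nuclear branches

By Eq. S4 and the law of large numbers, the branch sizes divided by $M$ converge in probability. The upper-surface branches have fractions $p_gf$ and $(1-p_e)(1-f)$. The lower-surface branches have fractions $(1-p_g)f$ and $p_e(1-f)$.

The initial photon fraction $f$ exceeds the total lower-surface fraction by

$$
c=p_gf-p_e(1-f),
$$

which is positive under the condition in Eq. 10.

The proof of Eq. 7 applies to any branch of $M'\le M$ molecules. It suffices to use $A=\hat n+2\hat m-M'$ and to replace $K-M$ by $K-M'$, where $\hat m$ and $K$ now refer to that branch. On arrival, $K-M'$ equals $n$ for an upper branch and $n-M'$ for a lower one.

By induction over the four branches, this quantity exceeds $cM/2$ with probability tending to one. Each upper branch then adds $M'+o(M)$ photons, and each lower branch removes $M'+o(M)$, in the mean-square sense. Summing,

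$$
\eta\to f+(2p_g-1)f+(1-2p_e)(1-f),
$$

which is Eq. 10.

## S9. Leaky cavity

For synchronous molecules with identical $R_j$, the state stays permutation symmetric. In Dicke's master equation [13], the number $k$ of excited molecules decreases by one at the rate

$$
\Gamma(t)\,k(M-k+1),\qquad \Gamma(t)=\frac{g^2\kappa}{\Delta(t)^2+\kappa^2/4},
$$

and each step releases a photon. The coherent terms are diagonal in the Dicke states and do not affect these populations. A complete linear sweep gives $\int\Gamma\,dt=\theta_\nu$; for a finite sweep, we take this integral as the definition of $\theta_\nu$.

Measure time by $\tau=\int\Gamma\,dt$. For fixed $0<\epsilon<1$, the time needed to descend from $k=M$ to $\lceil\epsilon M\rceil$ is a sum of independent exponential variables, with means

$$
\frac1{k(M-k+1)}=\frac1{M+1}\left(\frac1k+\frac1{M-k+1}\right).
$$

The sum has mean $[\ln M+O(1)]/M$ and variance $O(M^{-2})$. Starting from a lower $k$ only shortens it. If $M\theta_\nu/\ln M$ has a limit larger than one, Chebyshev's inequality shows that the passage leaves $o(M)$ molecules excited.

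The first passage therefore emits $M-o(M)$ photons and leaves a state diagonal in $k$. The molecular crossing then raises the mean of $k$ to $pM+o(M)$, as in Section S4. The second passage releases these excitations, which proves Eq. 11.
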